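\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qtn}[thm]{Question}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\calclayout

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\jb}{{\bar\jmath}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\im}{Im}

\title[Dehn Fillings of Equal Volume]{Dehn Fillings of Equal Volume, Symmetry, and Scissors Congruence}
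\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jeon and Oh conjectured that two long Dehn fillings of a $1$-cusped hyperbolic $3$-manifold $M$ have the same volume only when their slopes lie in one orbit of a certain finite subgroup of $\GL_2(\Q)$. For every $M$, we prove that each volume close to $\vol M$ is attained on at most two orbits, and that the conjecture holds for all but $o(\log\log T)$ of the slopes of length at most $T$. For any number of cusps, we prove that, once an equally thin set of slopes is discarded, fillings with equal volumes and polynomially comparable slope lengths are scissors congruent.
\end{abstract}

\maketitle

\section{Introduction}

All hyperbolic $3$-manifolds below are orientable, complete and of finite volume. A \emph{slope} is a primitive row vector $x=(p,q)\in\Z^2$, and its \emph{length} is $|x|:=|p|+|q|$. Our starting point is the hyperbolic Dehn surgery theorem.

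\begin{thm}[Thurston \cite{T}]
If $M$ is a hyperbolic $3$-manifold with one cusp, then all but finitely many Dehn fillings $M(x)$ are hyperbolic. Their volumes are less than $\vol M$ and converge to it as $|x|\to\infty$.
\end{thm}

So the volume determines a filling up to finite ambiguity, and one would like to know what this ambiguity is.

\begin{qtn}[\cite{J1,JO}]\label{q}
When do two Dehn fillings of $M$ have the same volume?
\end{qtn}

One mechanism is known. The logarithmic holonomies $(u,v)$ of small deformations of $M$ trace out a germ of a curve $\X\subset\C^2$. Let $\overline\X$ be its complex conjugate, and put
\[
G_M:=\{g\in\GL_2(\Q): g\X=\X\ \text{ or }\ g\overline\X=\X\}.
\]
This group contains $-1$ and has order at most $12$, and long slopes in the same $G_M$-orbit give the same volume (Lemma \ref{sym}). On the basis of a computation covering 59,107 census manifolds, Jeon and Oh predicted that nothing else happens.

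\begin{conj}[Jeon--Oh]\label{conj}
For sufficiently long slopes, $\vol M(x)=\vol M(x')$ if and only if $x'\in xG_M$.
\end{conj}

This is Conjecture 1.6 of \cite{JO}, in the precise form given to it there by Conjecture 1.7 and Theorems 1.8 and 1.10.

Let us recall the earlier work. Write $N_M(v)$ for the number of slopes, up to sign, whose filling has volume $v$. Jeon \cite{J2} bounded $N_M$ in terms of $M$ when the cusp shape is quadratic. For the other cusp shapes, Jeon and Oh \cite{JO} obtained $N_M(\vol M(x))=O(|x|^\varepsilon)$ from the Pila--Wilkie theorem. These results count the fillings of a given volume but do not identify them. Hodgson and Masai \cite{HM} identified them for special sequences of slopes on a few manifolds, using gaps between the values of an integral quadratic form. Classifications are known for two complex-valued invariants: the complex volume, for one cusp \cite{JO}, and the sum of the complex lengths of the core geodesics, for up to two cusps \cite{J1}.

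\subsection{Main result}

We prove Conjecture \ref{conj} up to one extra orbit, and we show that the extra orbit can appear only along an extremely sparse sequence of volumes.

\begin{thm}\label{mainA}
Let $M$ be a $1$-cusped hyperbolic $3$-manifold.
\begin{enumerate}
\item For every $v$ sufficiently close to $\vol M$, the slopes $x$ with $\vol M(x)=v$ lie in at most two $G_M$-orbits.
\item Call $v$ \emph{sporadic} if these slopes do not lie in a single orbit. Either there are finitely many sporadic volumes, or they form a sequence $v_1<v_2<\cdots$ with
\[
\frac{\log(\vol M-v_{i+1})}{\log(\vol M-v_i)}\longrightarrow\infty .
\]
\end{enumerate}
\end{thm}

The number of slopes of length at most $T$ has order $T^2$, and $\vol M-\vol M(x)\asymp|x|^{-2}$. Hence we get

\begin{cor}\label{corA}
For all but $o(\log\log T)$ of the slopes $x$ with $|x|\le T$, the slopes $x'$ with $\vol M(x')=\vol M(x)$ are exactly those in $xG_M$. Moreover, for $v$ sufficiently close to $\vol M$, we have $N_M(v)\le|G_M|\le12$, and $N_M(v)\le|G_M|/2\le6$ unless $v$ is sporadic.
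\end{cor}

The value $6$ is attained by the manifold m208 \cite[\S7]{JO}. We do not prove that the set of sporadic volumes is finite, and this is all that remains of Conjecture \ref{conj}. Our thresholds are not effective.

\subsection{Scissors congruence and an application}

Two closed hyperbolic $3$-manifolds are \emph{scissors congruent} if they can be cut into the same finite collection of geodesic polyhedra. Their Dehn invariants vanish, so a positive solution of Hilbert's third problem in $\mathbb H^3$ would imply that equal volume forces scissors congruence; see \cite{DS,N2}. In \cite[Corollary 1.17]{JO}, this conclusion is stated for long fillings of a $1$-cusped manifold, assuming both Conjecture \ref{conj} and the rationality of the holonomy variety. Our second theorem needs neither assumption and allows any number of cusps.

\begin{thm}\label{mainB}
Let $M$ be an $n$-cusped hyperbolic $3$-manifold and let $\kappa\ge1$. There is a set $\Sigma$ of slopes, with only $o(\log\log T)$ elements of length at most $T$, for which the following holds. Let $x$ and $x'$ be $n$-tuples of slopes outside $\Sigma$, and suppose that the largest of the $2n$ lengths is at most the $\kappa$-th power of the smallest. If $\vol M(x)=\vol M(x')$, then $M(x)$ and $M(x')$ are scissors congruent.
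\end{thm}

For $n=1$ and $\kappa>1$, the condition on the lengths holds automatically for long slopes of equal volume.

The second part of Theorem \ref{mainA} also holds for fillings of two different manifolds (Theorem \ref{gap}). This allows us to compare a filling with all hyperbolic $3$-manifolds. Hodgson and Masai \cite{HM} found an infinite sequence, of density zero, of surgeries on the figure eight knot that are determined by their volumes. We obtain

\begin{cor}\label{eight}
Let $M$ be the figure eight knot complement, with the standard meridian and longitude. For all but $o(\log\log T)$ of the slopes $(p,q)$ with $4\nmid p$ and $|p|+|q|\le T$, every hyperbolic $3$-manifold of volume $\vol M(p,q)$ is isometric to $M(p,q)$.
\end{cor}

When $4\mid p$, the same volume is also attained by a filling of the sister of $M$ \cite{HMW}.

\subsection{The key idea}

An equality of volumes is an analytic equation, with coefficients in a number field, in the slopes and the number $2\pi\sqrt{-1}$. An argument in the style of Runge \cite{Ru} shows that large integers of polynomially comparable size satisfy no such equations beyond those forced by their algebraic relations. The number $2\pi\sqrt{-1}$ is not an integer, and we treat it as one extra unknown. It can absorb one equation, but not two. We therefore study two coincidences of volume at the same time, and show by functional transcendence that they cannot be independent.

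The closest precedent we know for the Diophantine step is Wilkie's bound $O(\log\log T)$ for integer points on transcendental subanalytic curves \cite{W}. The transcendence step adapts the proof of Ax's theorem \cite{A} to the dilogarithm; see \cite{BCFN} for general results of this kind. Ax's theorem was applied to the volume function in \cite{JO}, and unlikely intersections, which we use once, were applied to Dehn filling in \cite{J1}.

\subsection{Outline of the paper}

Section \ref{prel} collects the background. Section \ref{runge} contains the Diophantine step. Section \ref{trans} contains the transcendence step and our main tool, Theorem \ref{key}. We prove Theorem \ref{mainA} in Section \ref{pfA}, Theorem \ref{mainB} in Section \ref{pfB}, and Corollary \ref{eight} in Section \ref{exm}.

\section{Preliminaries}\label{prel}

In order to handle several fillings at once, we let $M$ be a finite disjoint union of cusped hyperbolic $3$-manifolds, with $n$ cusps in total.

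\subsection{Holonomy variety}

We use the following facts from \cite{T,NZ}; see also \cite[\S2]{J1}. Choose an oriented peripheral basis for each cusp, and let $w_j=(u_j,v_j)$ be the column vector of its logarithmic holonomies. Small deformations of the complete structure are parametrized by a germ $\X\subset\C^{2n}$ of the form
\begin{equation}\label{graph}
v_j=u_j\bigl(\tau_j+\phi_j(u_1,\dots,u_n)\bigr)\qquad(1\le j\le n),
\end{equation}
where $\im\tau_j>0$, and $\phi_j$ is holomorphic, even and zero at the origin. The germ $\X$ is the product of the germs of the components of $M$. On each factor, the sum of $du_j\wedge dv_j$ over the corresponding cusps vanishes.

Fix an ideal triangulation of the complete structure, flat tetrahedra being allowed, with shape parameters $z_\mu$. Put $m_j:=e^{u_j}$ and $l_j:=e^{v_j}$. The functions $l_j$ and $z_\mu$ are holomorphic on $\X$ and algebraic over $\Q(m_1,\dots,m_n)$. Normalizing and shrinking the Zariski closure of their graph, we obtain a smooth affine variety $Y$ over a number field $k\subset\C$ and a point $o\in Y(k)$ such that:
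\begin{itemize}
\item the germ of $Y(\C)$ at $o$ is $\X$;
\item $m_j,l_j,z_\mu,1-z_\mu$ are units on $Y$, and the $m_j$ are \'etale coordinates.
\end{itemize}
In particular, the Taylor coefficients in \eqref{graph} lie in $k$. We enlarge $k$ so that it is stable under conjugation. If $n=1$, then $\X$ is not a line, because $e^u$ and $e^{\tau u}$ are algebraically independent.

\subsection{Neumann--Zagier volume formula}

Let $x=(x_1,\dots,x_n)$ be a tuple of long slopes $x_j=(p_j,q_j)$, and set $\xi:=2\pi\sqrt{-1}$. The hyperbolic structure of $M(x)$ corresponds to the unique point $w=w(x)\in\X$ near the origin with $x_jw_j=\xi$ for all $j$. It satisfies $|u_j|\asymp|x_j|^{-1}$. By \cite{NZ},
\begin{equation}\label{NZ}
\Theta_M(x):=\vol M(x)-\vol M=\frac14\im\Bigl(\sum_ju_j\overline{v_j}+\int_0^w\sum_j(v_j\,du_j-u_j\,dv_j)\Bigr).
\end{equation}

We make this expression holomorphic by doubling the variables. Let $J:=\{1,\dots,n,\bar1,\dots,\bar n\}$ and $V:=\bigoplus_{j\in J}V_j$, where $V_j=\Q^2$ has coordinates $(u_j,v_j)$. Put
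\[
\X^\#:=\X\times\overline\X\subset V_\C,\qquad Y^\#:=Y\times\overline Y,\qquad\bw:=(w,-\overline w)\in\X^\#.
\]
We still write $o$ for the base point of $Y^\#$. With $x_\jb:=x_j$ and $\tau_\jb:=\overline{\tau_j}$, the components $w_j$ of $\bw$ satisfy
\begin{equation}\label{fill}
x_jw_j=\xi\qquad(j\in J).
\end{equation}

A \emph{weight} $c$ assigns a rational number to each component of $M$. Let $\Theta_c(x)$ be the corresponding linear combination of the volume changes of the components. For $j\le n$, let $c_j$ be the weight of the component containing the $j$-th cusp, and let $c_\jb:=-c_j$. Define an alternating form on $V$ by
\[
\omega_c:=\sum_{j\in J}c_j\,u_j\wedge v_j .
\]
The germ $\X^\#$ is isotropic for $\omega_c$. So there is a holomorphic function $H_c$ on $\X^\#$, with Taylor coefficients in $k$, such that $H_c(0)=0$ and $dH_c=\sum_{j\in J}c_j(u_j\,dv_j-v_j\,du_j)$. Formula \eqref{NZ} now reads
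\begin{equation}\label{NZ2}
8\sqrt{-1}\,\Theta_c(x)=\tfrac12\,\omega_c(\bw,\overline\bw)-H_c(\bw).
\end{equation}
The coordinates of $\overline\bw$ are those of $-\bw$ in a different order. Hence the first term on the right is a polynomial in $\bw$ with rational coefficients.

Let $\omega$ be the symplectic form obtained by giving each component the weight $1$. Let $\cT$ be the tangent space of $\X^\#$ at the origin; it is spanned by the vectors $(1,\tau_j)\in V_j\otimes k$. Since $c_j\im\tau_j>0$ for this weight and all $j\in J$,
\begin{equation}\label{pos}
\omega(t,\overline t)\ne0\qquad\text{for all nonzero }t\in\cT_\C .
\end{equation}

\subsection{Symmetries}

Let $M$ and $M'$ be $1$-cusped, with germs $\X$ and $\X'$. We call $g\in\GL_2(\Q)$ an \emph{isogeny} from $M$ to $M'$ if $g\X=\X'$ or $g\overline\X=\X'$, and a \emph{symmetry} if in addition $\det g=\pm1$. Products and inverses of isogenies are isogenies. Slopes $x$ on $M$ and $x'$ on $M'$ are \emph{equivalent} if $x'g=x$ for some symmetry $g$. The next lemma is essentially contained in \cite{J1,JO}.

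\begin{lem}\label{sym}
If $g$ is an isogeny from $M$ to $M'$ and $x,x'$ are long slopes with $x'g=x$, then $\Theta_{M'}(x')=|\det g|\,\Theta_M(x)$. Every isogeny from $M$ to itself is a symmetry, and $|G_M|\le12$.
\end{lem}

\begin{proof}
If $g\X=\X'$, then $\det g>0$ and $w(x')=gw(x)$. If $g\overline\X=\X'$, then $\det g<0$ and $w(x')=-g\overline{w(x)}$. In both cases the first claim follows from \eqref{NZ}.

The elements with $g\X=\X$ form a subgroup of index at most $2$ in $G_M$. Such an element has eigenvectors $(1,\tau)$ and $(1,\overline\tau)$, with eigenvalues $\zeta\in\Q+\Q\tau$ and $\overline\zeta$. In the corresponding coordinates, $\X$ is a graph $t'=\gamma t^e+\cdots$ with $\gamma\ne0$, where $e\ge3$ is the degree of the first nonlinear term of $v(u)$. Invariance gives $\overline\zeta=\zeta^e$. Therefore $\det g=|\zeta|^2=1$ and
\begin{equation}\label{root}
\zeta^{e+1}=1.
\end{equation}
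As $\zeta$ determines $g$ and has degree at most $2$ over $\Q$, the subgroup is cyclic of order at most $6$.
\end{proof}

\section{Runge's method}\label{runge}

\begin{dfn}
A sequence $x^{(\nu)}$ of $n$-tuples of slopes is \emph{balanced} if there are $\kappa\ge1$ and $T_\nu\to\infty$ such that $T_\nu\le|x^{(\nu)}_j|\le T_\nu^\kappa$ for all $j$ and $\nu$.
\end{dfn}

Fix such a sequence. To avoid repeated passage to subsequences, we also fix a nonprincipal ultrafilter on $\mathbb N$; \emph{almost all} $\nu$ means all $\nu$ in some member of it. Sequences of complex numbers, identified when they agree for almost all $\nu$, form a field $\mathbf C\supset\C$. We drop the index $\nu$ and regard $T,p_j,q_j,u_j,v_j$ and $\Theta_c(x)$ as elements of $\mathbf C$. Equations and estimates in $\mathbf C$ are statements about almost all $\nu$, with implied constants independent of $\nu$.

Put $s:=\lfloor T^{1/2}\rfloor$ and $A_j:=p_j+q_j\tau_j$, so that $|A_j|\asymp|x_j|$. Consider the subfields
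\[
F:=k(s,p_1,q_1,\dots,p_n,q_n),\qquad E:=F(\xi)
\]
of $\mathbf C$. Fix an integer $K\ge2\kappa+1$. The elements
\begin{equation}\label{gens}
\frac1s,\quad\frac{p_j}{s^K},\quad\frac{q_j}{s^K},\quad\frac{\xi s}{A_j},\quad\frac{q_j}{sA_j}\qquad(j\in J)
\end{equation}
generate $E$ over $k$, and each is $O(1/s)$. Let $k\{X\}$ denote the ring of convergent power series with coefficients in $k$, in finitely many variables $X$. Evaluation at the elements \eqref{gens} is a homomorphism $k\{X\}\to\mathbf C$. Let $R$ be its image, $\fm$ the image of the maximal ideal, and $L\supset E$ the fraction field of $R$. Every element of $\fm^a$ is $O(s^{-a})$.

Weierstrass division holds in $k\{X\}$, since the formal quotient and remainder are unique, have coefficients in $k$, and converge. By the usual consequences of division, $R$ is a Noetherian local domain, and it is a finite module over a subring $k\{t_1,\dots,t_\delta\}$ which is a convergent power series ring in $\delta=\dim R$ elements of $\fm$.

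\begin{lem}
The coordinates of $\bw$ lie in $\fm$.
\end{lem}

\begin{proof}
Put $\tilde u_j:=su_j$, which is $O(1/s)$. By \eqref{graph} and its conjugate, \eqref{fill} becomes
\[
\tilde u_j=\frac{\xi s}{A_j}-\frac{q_j}{sA_j}\,\tilde u_j\cdot s\,\phi_j(\tilde u/s)\qquad(j\in J).
\]
Here $s\,\phi_j(\tilde u/s)$ is a convergent series over $k$ in $\tilde u$ and $1/s$. The implicit function theorem gives $\tilde u_j\in\fm$, and hence $u_j,v_j\in\fm$.
\end{proof}

Each regular function on $Y^\#$ expands at $o$ as a convergent series over $k$ in the $u_j$. So $\bw$ defines a point $y\in Y^\#(R)$ which reduces to $o$ modulo $\fm$.

The next proposition is the Diophantine step.

\begin{prop}\label{dim}
We have $\delta\ge\trdeg_kF$. Consequently, $\trdeg_kE\le\delta+1$.
\end{prop}

\begin{proof}
Choose a transcendence basis $f=(f_1,\dots,f_d)$ of $F$ over $k$ among the elements $1/s$, $p_j/s^K$, $q_j/s^K$. These are bounded sequences of rational numbers with common denominator $s^K$. Let $P$ be a nonzero polynomial over $k$, in $d$ variables, of degree at most $e$. Then $P(f)\ne0$, a fixed integer multiple of $s^{Ke}P(f)$ is an algebraic integer, and the conjugates of $P(f)$ are bounded. Taking the norm to $\Q$, we get
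\[
|P(f)|\gg_P s^{-Ke[k:\Q]}.
\]
Thus $P(f)\notin\fm^a$ for $a:=Ke[k:\Q]+1$. In other words, the polynomials of degree at most $e$ inject into $R/\fm^a$. Since $R$ is finite over $k\{t_1,\dots,t_\delta\}$, we have $\dim_kR/\fm^a=O(a^\delta)$. Hence $\binom{e+d}{d}=O(e^\delta)$ as $e\to\infty$, and $d\le\delta$.
\end{proof}

The derivations $\partial/\partial t_i$ extend uniquely to $L$. Let $\cD$ be their $L$-span, which has dimension $\delta$. An element of $L$ killed by $\cD$ is called a \emph{constant}.

\begin{lem}\label{der}
Every constant is algebraic over $k$. Every $\partial\in\cD$ satisfies the chain rule
\[
\partial\,\psi(f_1,\dots,f_e)=\sum_i\frac{\partial\psi}{\partial X_i}(f_1,\dots,f_e)\,\partial f_i
\]
for $\psi\in k\{X_1,\dots,X_e\}$ and $f_i\in\fm$. If $\partial\in\cD$ vanishes on $E$, then $\partial=0$.
\end{lem}

\begin{proof}
Differentiating the minimal polynomial of a constant over the fraction field of $k\{t_1,\dots,t_\delta\}$ shows that its coefficients are constants, and so lie in $k$.

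Since $R$ is a finite module over $k\{t_1,\dots,t_\delta\}$, there is a nonzero $h\in R$ with $h\,\partial R\subset R$. Then $h\,\partial\fm^{a+1}\subset\fm^a$ for all $a$. The chain rule holds for the Taylor polynomials of $\psi$. Hence $h$ times the difference of its two sides lies in $\bigcap_a\fm^a$, which is zero by Krull's theorem. The last claim follows by applying the chain rule to the elements \eqref{gens}.
\end{proof}

\section{Transcendentality}\label{trans}

We keep the notation of Section \ref{runge}. Let $U\subset V$ be the smallest rational subspace with $\bw\in U_L$, and let $r:=\dim U$. A weight $c$ is a \emph{relation} if $\Theta_c(x)=0$. The restriction $\omega_c|_U$ is its \emph{symbol}. Let $\rho$ be the dimension of the $\Q$-vector space formed by the symbols of all relations.

\begin{thm}\label{key}
For every balanced sequence, $\rho\le1$. If $\rho=1$, then the following hold.
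\begin{enumerate}
\item The field $k(m_j:j\in J)$ has transcendence degree $r/2$ over $k$.
\item There is a rational projection $P$ of $V$ onto $U$ such that each nonzero block $P_{j'j}:V_j\to V_{j'}$ is invertible, with $x_{j'}P_{j'j}$ proportional to $x_j$.
\end{enumerate}
\end{thm}

We prove this by estimating, from above and from below, the number of independent K\"ahler differentials that annihilate $\cD$.

Choose $r$ of the coordinate functions of $V$ that restrict to a basis of $U^*$, and let $\lambda_1,\dots,\lambda_r\in\fm$ be their values at $\bw$. By the minimality of $U$, these values are linearly independent over $\Q$. In the space $\Omega_{L/k}$ of K\"ahler differentials, put
\[
\theta_i:=\frac{d(e^{\lambda_i})}{e^{\lambda_i}},\qquad\alpha_i:=d\lambda_i-\theta_i .
\]
The vector $\theta:=(dm_j/m_j,\,dl_j/l_j)_{j\in J}$ lies in $U\otimes\Omega_{L/k}$, and the $\theta_i$ are its coordinates. Let $\cW\subset\Omega_{L/k}$ be the $L$-span of the $\theta_i$ and of all $df$ with $f\in E(\bw)$. Let $\cW_0\subset\cW$ be the subspace annihilating $\cD$. Finally, put
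\begin{gather*}
\cS:=\{(w'_j)\in V_E:x_jw'_j=0\text{ for all }j\in J\},\\
a:=\dim(U_E\cap\cS),\qquad b:=\trdeg_kk(m_j:j\in J).
\end{gather*}
Since no $A_j$ vanishes, $V_E=\cS\oplus\cT_E$.

\subsection{The upper bound}

\begin{lem}\label{upper}
We have $\dim\cW_0\le a+b+1$ and $b\le\dim(U_k\cap\cT)\le r-a$.
\end{lem}

\begin{proof}
By \eqref{fill}, $\bw$ lies in an affine subspace of dimension $a$ defined over $E$. So Proposition \ref{dim} gives $\trdeg_kE(\bw)\le\delta+1+a$. The $l_j$ are algebraic over the $m_j$, so the $\theta_i$ span a space of dimension $b$. Hence $\dim\cW\le\delta+1+a+b$. By Lemma \ref{der}, $\cD$ embeds in the dual of $\cW$. This proves the first inequality.

On $Y^\#$ we have $dl_j/l_j=\sum_{j'}\psi_{jj'}\,dm_{j'}/m_{j'}$, where $\psi$ is a matrix of regular functions with $\psi(o)=\operatorname{diag}(\tau_j)$. For every $k$-derivation $\partial$ of $L$, the vector $\theta(\partial)$ therefore lies in the intersection of $U_L$ with the graph of $\psi(y)$. These vectors form a space of dimension $b$. The intersection is the kernel of a matrix over $R$ whose reduction modulo $\fm$ has kernel $U_k\cap\cT$. Reduction cannot increase the rank, so $b\le\dim(U_k\cap\cT)$. The last inequality holds because $\cS\cap\cT_E=0$.
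\end{proof}

\subsection{The lower bound}

We use the following standard fact, which is proved by taking residues.

\begin{lem}[\cite{A}; \cite{Ro}, Proposition 4]\label{res}
Let $C\subset L$ be fields of characteristic zero, and let $\gamma_1,\dots,\gamma_e\in C$ be linearly independent over $\Q$. If $\sum\gamma_i\,df_i/f_i=df$ in $\Omega_{L/C}$, with $f_i\in L^*$ and $f\in L$, then every $f_i$ is algebraic over $C$.
\end{lem}

\begin{lem}\label{lower}
We have $\dim\cW_0\ge r+\rho$.
\end{lem}

\begin{proof}
For $\partial\in\cD$, let $\mathcal L_\partial=d\circ\iota_\partial+\iota_\partial\circ d$ be the Lie derivative on $\Omega_{L/k}$. It satisfies $\mathcal L_\partial(f\alpha)=(\partial f)\alpha+f\mathcal L_\partial\alpha$. Note that $d$ kills the constants, as they are algebraic over $k$.

We first recall Ax's argument that the $\alpha_i$ are linearly independent. They are closed, and they lie in $\cW_0$ by the chain rule, so $\mathcal L_\partial\alpha_i=0$. Take a shortest nontrivial relation $\sum f_i\alpha_i=0$, with one coefficient equal to $1$. Applying $\mathcal L_\partial$ shows that all $f_i$ are constants. Thus $\sum f_i\theta_i=d(\sum f_i\lambda_i)$. Write the $f_i$ as integer combinations of $\Q$-linearly independent constants. By Lemma \ref{res}, some nontrivial monomial in the $e^{\lambda_i}$ is an algebraic number. It is also $1+O(1/s)$, so it equals $1$. This contradicts the linear independence of the $\lambda_i$.

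Now let $c$ be a relation, and let $(B_{ih})$ be the matrix of its symbol in our coordinates on $U$. By \eqref{NZ2}, $H_c(\bw)\in E(\bw)$. Together with the chain rule, this shows that
\[
\eta_c:=d\bigl(H_c(\bw)\bigr)-\sum_{i,h}B_{ih}\lambda_i\theta_h
\]
lies in $\cW_0$. The algebraic $2$-form $\sum_jc_j\,(dm_j/m_j)\wedge(dl_j/l_j)$ vanishes on $Y^\#$. Pulling it back by $y$ gives $\sum B_{ih}\theta_i\wedge\theta_h=0$. Hence
\begin{equation}\label{deta}
d\eta_c=-\sum_{i,h}B_{ih}\,\alpha_i\wedge\theta_h,\qquad
\mathcal L_\partial\eta_c=\sum_{i,h}B_{ih}(\partial\lambda_h)\,\alpha_i .
\end{equation}

Choose $\rho$ relations with independent symbols $B^1,\dots,B^\rho$, and let $\eta_1,\dots,\eta_\rho$ be the associated forms. Suppose that there is a nontrivial dependence
\begin{equation}\label{dep}
\sum_\mu g_\mu\eta_\mu+\sum_if_i\alpha_i=0\qquad(g_\mu,f_i\in L).
\end{equation}
Some $g_\mu$ is nonzero. Choose \eqref{dep} with as few nonzero $g_\mu$ as possible, one of them equal to $1$, and put $B:=\sum g_\mu B^\mu$. Applying $\mathcal L_\partial$ gives
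\[
\sum_\mu(\partial g_\mu)\eta_\mu+\sum_i\Bigl(\partial f_i+\sum_hB_{ih}\,\partial\lambda_h\Bigr)\alpha_i=0 .
\]
By minimality, the $g_\mu$ are constants. By the independence of the $\alpha_i$, so are the elements $f_i+\sum_hB_{ih}\lambda_h$. Therefore $df_i=-\sum_hB_{ih}\,d\lambda_h$. Applying $d$ to \eqref{dep} and using \eqref{deta}, we find
\[
0=-\sum_{i,h}B_{ih}\,\alpha_i\wedge\theta_h-\sum_{i,h}B_{ih}\,d\lambda_h\wedge\alpha_i=\sum_{i,h}B_{ih}\,\alpha_i\wedge\alpha_h .
\]
As $B$ is antisymmetric, $B=0$. But the rational matrices $B^\mu$ remain independent over $L$. This contradiction shows that the $r+\rho$ forms $\alpha_i,\eta_\mu$ are independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Lemmas \ref{upper} and \ref{lower} give
\[
r+\rho\le a+b+1\le r+1,
\]
so $\rho\le1$. Suppose $\rho=1$. Then $b=\dim(U_k\cap\cT)=r-a$, and
\begin{equation}\label{split}
U_E=(U_E\cap\cS)\oplus(U_E\cap\cT_E).
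\end{equation}
Let $\Pi$ be the projection of $V_E$ onto $\cT_E$ along $\cS$. By \eqref{split}, it preserves $U_E$. Both $\cS$ and $\cT_E$ are Lagrangian for $\omega$, so the adjoint of $\Pi$ is $1-\Pi$. Hence $\Pi$ also preserves $U_E^\perp$, and it preserves $Z_E$, where $Z:=U\cap U^\perp$.

The subspace $Z$ is rational and isotropic, so $Z_k\cap\cT=0$ by \eqref{pos}. Therefore $\Pi Z_E=0$, that is, $Z\subset\cS$. But $\cS$ contains no nonzero rational vector, because the slopes are primitive and their lengths tend to infinity. Thus $Z=0$, and $\omega$ is nondegenerate on $U$. The two summands in \eqref{split} are isotropic, so both have dimension $r/2$. This proves (1).

Let $P$ be the projection onto $U$ along $U^\perp$. It commutes with $\Pi$. So each block $P_{j'j}$ sends $(1,\tau_j)$ to a multiple of $(1,\tau_{j'})$, and sends $\ker x_j$ into $\ker x_{j'}$. A rational matrix of rank one sends $(1,\tau_j)$ to a nonzero multiple of a rational vector. Hence a nonzero block is invertible, and (2) follows.
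\end{proof}

\noindent\textbf{Remark.} If $\xi$ were algebraic, then Proposition \ref{dim} would give $\trdeg_kE\le\delta$, and the same proof would give $\rho=0$. This is the only reason for the exceptional sets in our theorems.

\section{Proof of Theorem \ref{mainA}}\label{pfA}

In this section we fix a balanced sequence on $M_1\sqcup\dots\sqcup M_n$, where each $M_j$ has one cusp. Write $\X_j$ for the germ of $M_j$, and set $\X_\jb:=\overline{\X_j}$ and $\Theta_j:=\Theta_{M_j}(x_j)$. For $j\in J$, let
\[
\Lambda_j:=\Q u_j+\Q v_j\subset\fm .
\]
This is a plane, since $v_j/u_j$ tends to the nonreal number $\tau_j$. Evaluation at $\bw$ identifies $U^*$ with $\Lambda:=\sum_j\Lambda_j$. Under this identification,
\[
\omega_c|_U=\sum_{j=1}^nc_j\sigma_j,\qquad\text{where}\quad\sigma_j:=u_j\wedge v_j-u_\jb\wedge v_\jb\in\textstyle\bigwedge^2_\Q\Lambda .
\]

\subsection{Linear relations among holonomies}

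\begin{lem}\label{nosum}
Let $I\subset J$, and suppose that the $m_i$ with $i\in I$ are algebraically independent over $k$. Then the sum $\sum_{i\in I}\Lambda_i$ is direct. If it contains $\Lambda_j$, then there are $i\in I$ and $g\in\GL_2(\Q)$ with $w_j=gw_i$ and $g\X_i=\X_j$.
\end{lem}

\begin{proof}
Let $\psi$ be a holomorphic germ on $\prod_{i\in I}\X_i$ that is algebraic over the field generated over $k$ by the coordinates $m_i$. If $\psi$ vanishes at our point $(w_i)_{i\in I}$, then it vanishes identically. Indeed, otherwise it satisfies an equation with coefficients in $k[m_i:i\in I]$ and nonzero constant term, and that term would vanish at our point.

Apply this to $e^\lambda-1$, where $\lambda$ is a rational linear form vanishing at $(w_i)_{i\in I}$. Then $\lambda$ vanishes on each $\X_i$, hence on each $(1,\tau_i)$, and so $\lambda=0$. Thus the sum is direct.

Now suppose $w_j=\sum_{i\in I}g_iw_i$ with rational matrices $g_i$. The germ $\X_j$ is given by an equation $e^v=f(e^u)$, with $f$ algebraic and holomorphic near $1$. Apply the first paragraph to $e^v-f(e^u)$, where $(u,v)=\sum g_iw_i$ is regarded as a function on $\prod\X_i$. We obtain an inclusion of germs $\sum_ig_i\X_i\subset\X_j$. If $g_i\ne0$, then $g_i$ sends $(1,\tau_i)$ to a nonzero multiple of $(1,\tau_j)$; hence $g_i$ is invertible and $g_i\X_i=\X_j$. If two of the $g_i$ were nonzero, we would have $\X_j+\X_j\subset\X_j$, and $\X_j$ would be a line. So exactly one is nonzero.
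\end{proof}

To apply the lemma to $I=\{j,\jb\}$, we need a theorem of Bombieri, Masser and Zannier.

\begin{thm}[\cite{BMZ}, Theorem 2]\label{BMZ}
Let $\mathcal C$ be an irreducible curve over $\overline\Q$ in a torus $\mathbb T\cong\mathbb G_m^e$, contained in no translate of a proper subtorus. Then only finitely many points of $\mathcal C$ lie in the union of the algebraic subgroups of $\mathbb T$ of codimension at least $2$.
\end{thm}

\begin{lem}\label{indep}
For each $j\le n$, the elements $m_j$ and $m_\jb$ are algebraically independent over $k$.
\end{lem}

\begin{proof}
Suppose not. Then the Zariski closure over $\overline\Q$ of the point $(m_j,l_j,m_\jb,l_\jb)\in\mathbb G_m^4(\mathbf C)$ is an irreducible curve $\mathcal C$. It contains almost all terms of the sequence representing this point. These terms converge to the identity and differ from it. So infinitely many of them are distinct, and $\mathcal C$ contains the identity.

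Let $U'\subset V_j\oplus V_\jb$ be the smallest rational subspace containing $(w_j,w_\jb)$, and let $\mathbb T\supset\mathcal C$ be the subtorus with Lie algebra $U'_\C$. A character that is constant on $\mathcal C$ equals $1$ there. Its logarithm then vanishes at $(w_j,w_\jb)$, so it is trivial on $\mathbb T$. Thus Theorem \ref{BMZ} applies to $\mathcal C\subset\mathbb T$.

The $\nu$-th point of the sequence is killed by the two characters $m_j^pl_j^q$ and $m_\jb^pl_\jb^q$, where $(p,q)=x_j^{(\nu)}$. By Theorem \ref{BMZ}, their restrictions to $\mathbb T$ are multiplicatively dependent for almost all $\nu$. That is, the linear forms $pu_j+qv_j$ and $pu_\jb+qv_\jb$ are proportional on $U'$. By \eqref{fill} they are equal there. Using two nonproportional slopes of the sequence, we get $w_j=w_\jb$. This is impossible, since $\tau_j\ne\overline{\tau_j}$.
\end{proof}

Hence $\Lambda_j^\#:=\Lambda_j\oplus\Lambda_\jb$ has dimension $4$. It is the \emph{support} of $\sigma_j$, meaning the smallest subspace of $\Lambda$ whose exterior square contains $\sigma_j$.

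\begin{lem}\label{iso}
Let $i,j\le n$. If $\Lambda_i^\#=\Lambda_j^\#$, then there is an isogeny $g$ from $M_i$ to $M_j$ with $x_jg=x_i$ and $\Theta_j=|\det g|\,\Theta_i$. If moreover $\Theta_i=\Theta_j$, then $x_i$ and $x_j$ are equivalent for almost all $\nu$.
\end{lem}

\begin{proof}
By Lemmas \ref{nosum} and \ref{indep}, $w_j=gw_{i'}$ for an isogeny $g$ and some $i'\in\{i,\bar\imath\}$. By \eqref{fill}, the real vector $x_jg-x_i$ annihilates $w_{i'}$. The ratio of the coordinates of $w_{i'}$ is not real, so $x_jg=x_i$. The rest follows from Lemma \ref{sym}.
\end{proof}

\subsection{Two coincidences of comparable size}

\begin{prop}\label{two}
Let $n=4$, $\Theta_1=\Theta_2$ and $\Theta_3=\Theta_4$. Suppose that, for all $\nu$, $x_1$ is not equivalent to $x_2$ and $x_3$ is not equivalent to $x_4$. Then $\Lambda_1^\#\ne\Lambda_2^\#$ and $\{\Lambda_1^\#,\Lambda_2^\#\}=\{\Lambda_3^\#,\Lambda_4^\#\}$.
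\end{prop}

\begin{proof}
By Lemma \ref{iso}, $\Lambda_1^\#\ne\Lambda_2^\#$ and $\Lambda_3^\#\ne\Lambda_4^\#$. So the symbols $\sigma_1-\sigma_2$ and $\sigma_3-\sigma_4$ of our two relations are nonzero. By Theorem \ref{key}, they are proportional, and there is a set $I\subset J$ with $|I|=r/2$ for which the $m_i$, $i\in I$, are algebraically independent. By Lemma \ref{nosum} and a dimension count, $\Lambda=\bigoplus_{i\in I}\Lambda_i$, and every $\Lambda_j$ is one of these summands.

Complex conjugation exchanges $\Lambda_j$ and $\Lambda_\jb$. So two of the spaces $\Lambda_j^\#$ that share a summand are equal, and the distinct ones form a direct sum. The supports $\Lambda_1^\#\oplus\Lambda_2^\#$ and $\Lambda_3^\#\oplus\Lambda_4^\#$ of the two symbols coincide, and the claim follows.
\end{proof}

For two $1$-cusped manifolds $M$ and $M'$, call a number $\vartheta<0$ \emph{sporadic} if $\Theta_M(x)=\Theta_{M'}(x')=\vartheta$ for some inequivalent slopes $x$ and $x'$.

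\begin{thm}\label{gap}
Let $M$ and $M'$ be $1$-cusped hyperbolic $3$-manifolds. For every $\kappa>1$ there is $\varepsilon>0$ such that no two sporadic numbers $\vartheta,\vartheta'$ satisfy $|\vartheta|^\kappa\le|\vartheta'|<|\vartheta|<\varepsilon$.
\end{thm}

\begin{proof}
Otherwise there is a sequence of such pairs with $\vartheta\to0$. Put $M_1=M_3=M$ and $M_2=M_4=M'$. Choose inequivalent slopes $x_1,x_2$ realizing $\vartheta$, and inequivalent slopes $x_3,x_4$ realizing $\vartheta'$. By \eqref{NZ}, $|\Theta_j|\asymp|x_j|^{-2}$, so the sequence is balanced and Proposition \ref{two} applies.

If $\Lambda_1^\#=\Lambda_3^\#$, then Lemma \ref{iso} gives $\vartheta'=|\det g|\,\vartheta$ for an isogeny $g$ from $M$ to itself. So $\vartheta'=\vartheta$ by Lemma \ref{sym}. Otherwise $\Lambda_1^\#=\Lambda_4^\#$ and $\Lambda_2^\#=\Lambda_3^\#$. Then $\vartheta'/\vartheta=|\det g|=|\det g'|$ for isogenies $g$ from $M$ to $M'$ and $g'$ from $M'$ to $M$. Since $|\det g'g|=1$, we again get $\vartheta'=\vartheta$. Both cases contradict $|\vartheta'|<|\vartheta|$.
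\end{proof}

\begin{proof}[Proof of Theorem \ref{mainA}]
Part (2) is the case $M'=M$ of Theorem \ref{gap}. If (1) fails, there is a sequence of volumes tending to $\vol M$, each attained at three pairwise inequivalent slopes $x,x',x''$. Apply Proposition \ref{two} to the balanced sequence $(x,x',x,x'')$ on four copies of $M$. Here $\Lambda_1^\#=\Lambda_3^\#$, so $\Lambda_2^\#=\Lambda_4^\#$. By Lemma \ref{iso}, $x'$ and $x''$ are equivalent for almost all $\nu$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corA}]
Suppose that there are infinitely many sporadic volumes $v_i$. By Theorem \ref{mainA}(2), the consecutive differences of the sequence $\log|\log(\vol M-v_i)|$ tend to infinity. So only $o(\log\log T)$ of the $v_i$ are attained by slopes of length at most $T$. By Theorem \ref{mainA}(1), each volume close to $\vol M$ is attained by at most $2|G_M|$ slopes, that is, by at most $|G_M|$ slopes up to sign. Together with Lemma \ref{sym}, this gives all the claims.
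\end{proof}

\section{Proof of Theorem \ref{mainB}}\label{pfB}

\subsection{Relations with zero symbol}

Let $\beta(N)$ be the Bloch invariant of a hyperbolic $3$-manifold $N$. Let $D$ be the Bloch--Wigner dilogarithm, so that
\[
dD(z)=\log|z|\,d\arg(1-z)-\log|1-z|\,d\arg z .
\]
We use the following four facts.
\begin{enumerate}
\item[(a)] The sum $\sum_\mu[z_\mu]$ lies in the Bloch group at the complete structure and at the points $\pm w(x)$ of a long filling. It represents $\beta(M)$ and $\beta(M(x))$ respectively \cite{NY}.
\item[(b)] For each component of $M$, the element $\sum_\mu z_\mu\wedge(1-z_\mu)$ is a rational multiple of $\sum_jm_j\wedge l_j$ in $\bigwedge^2(k(Y)^*\otimes\Q)$ \cite{NZ,N1,C}.
\item[(c)] An element of the Bloch group of $\overline\Q$ is zero if $D$ vanishes on all its Galois conjugates (Borel and Suslin; see \cite{N2}).
\item[(d)] Two closed hyperbolic $3$-manifolds with the same value of $\beta-\overline\beta$ are scissors congruent \cite{DS,N2}.
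\end{enumerate}
The idea of using (b) to control the variation of the Bloch invariant comes from Champanerkar's thesis \cite{C}.

\begin{lem}\label{sc}
Consider a balanced sequence on a disjoint union whose first two components are copies of one manifold $M$, filled along the tuples $x$ and $x'$. Let $c=(1,-1,0,\dots,0)$. If $\omega_c|_U=0$, then $M(x)$ and $M(x')$ are scissors congruent for almost all $\nu$.
\end{lem}

\begin{proof}
Let $W\subset Y^\#$ be the Zariski closure over $\overline\Q$ of the point $y\in Y^\#(\mathbf C)$. It is irreducible. It contains almost all terms $y^{(\nu)}$ of the sequence $y$, and hence their limit $o$. Each $y^{(\nu)}$ is an algebraic point, being an isolated solution of the equations $m_j^{p_j}l_j^{q_j}=1$. The map $(m_j,l_j)_{j\in J}$ sends $W$ into the subtorus with Lie algebra $U_\C$. This subtorus is defined over $\Q$, so the same holds for every Galois conjugate $W^\gamma$ of $W$.

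Let $\beta_c$ be the formal sum of the $[z_\mu]$ over the tetrahedra of both factors of $Y^\#$, weighted by $c$ on the first factor and by $-c$ on the second. By (b), the differential of the function $D(\beta_c)$ on the smooth locus of $W^\gamma(\C)$ is a constant multiple of
\[
\sum_{j\in J}c_j\bigl(\log|m_j|\,d\arg l_j-\log|l_j|\,d\arg m_j\bigr).
\]
On any tangent vector, this is the value of $\omega_c$ on two vectors of $U_\R$, so it is zero. Hence $D(\beta_c)$ is constant on $W^\gamma(\C)$.

The formal sum $\beta_c(o)$ is zero, since the two components are copies of the same manifold. So $D$ vanishes on all Galois conjugates of $\beta_c(y^{(\nu)})$. By (a) and (c),
\[
0=\beta_c(y^{(\nu)})=\beta(M(x))-\beta(M(x'))-\overline{\beta(M(x))}+\overline{\beta(M(x'))},
\]
and (d) completes the proof.
\end{proof}

\subsection{Proof}

Fix $M$ and $\kappa$ as in Theorem \ref{mainB}. Call a pair $\mathbf x=(x,x')$ of $n$-tuples of long slopes \emph{bad} if it satisfies the condition on the lengths, and $M(x)$ and $M(x')$ have the same volume but are not scissors congruent. Let $T(\mathbf x)$ be the smallest of its $2n$ lengths.

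\begin{lem}\label{share}
For every $h>1$ there are a number $T_h$ and a finite set $\Gamma_h\subset\GL_2(\Q)$ with the following property. If $\mathbf x$ and $\mathbf x'$ are bad pairs with $T_h\le T(\mathbf x)\le T(\mathbf x')\le T(\mathbf x)^h$, then some slope of $\mathbf x'$ is proportional to the image of a slope of $\mathbf x$ under an element of $\Gamma_h$.
\end{lem}

\begin{proof}
Enumerate $\GL_2(\Q)$. If the lemma fails, then for each $\nu$ there are bad pairs with $\nu\le T(\mathbf x)\le T(\mathbf x')\le T(\mathbf x)^h$ for which none of the first $\nu$ matrices works. They form a balanced sequence on four copies of $M$, with relations $(1,-1,0,0)$ and $(0,0,1,-1)$. By Lemma \ref{sc}, both symbols are nonzero. By Theorem \ref{key}, they are proportional and $\rho=1$.

Write $V=V'\oplus V''$, where $V'$ belongs to the first two copies and $V''$ to the last two. If $U$ were the sum of a subspace of $V'$ and a subspace of $V''$, then the two symbols would be independent. So the projection $P$ of Theorem \ref{key}(2) has a nonzero block between $V'$ and $V''$. This block or its inverse works for almost all $\nu$, a contradiction.
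\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}]
Put $h_0:=\kappa+1$. Choose a bad pair $\mathbf x_1$ with $T(\mathbf x_1)\ge T_{h_0}$ as small as possible. Inductively, choose a bad pair $\mathbf x_{i+1}$ with $T(\mathbf x_{i+1})>T(\mathbf x_i)^{h_0}$ as small as possible. We stop whenever no such pair exists.

Let $\Sigma_i$ be the set of slopes proportional to the image of a slope of $\mathbf x_i$ under an element of $\Gamma_{h_0}$. Let $\Sigma$ consist of the $\Sigma_i$ together with all slopes shorter than $T_{h_0}$; we take $T_{h_0}$ so large that all other slopes are long. Any bad pair $\mathbf x$ with $T(\mathbf x)\ge T_{h_0}$ satisfies $T(\mathbf x_i)\le T(\mathbf x)\le T(\mathbf x_i)^{h_0}$ for some $i$. So, by Lemma \ref{share}, every bad pair has a slope in $\Sigma$.

It remains to count $\Sigma$ when the sequence $\mathbf x_i$ is infinite. If two primitive vectors become proportional after applying a fixed element of $\GL_2(\Q)$ to one of them, then their lengths have bounded ratio. Suppose that $T(\mathbf x_{i+1})\le T(\mathbf x_i)^h$ for some fixed $h$ and infinitely many $i$. For these $i$, Lemma \ref{share} gives $T(\mathbf x_{i+1})=O(T(\mathbf x_i)^\kappa)$, which contradicts $T(\mathbf x_{i+1})>T(\mathbf x_i)^{\kappa+1}$. Therefore
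\[
\log T(\mathbf x_{i+1})/\log T(\mathbf x_i)\longrightarrow\infty .
\]
Each $\Sigma_i$ has at most $4n|\Gamma_{h_0}|$ elements, all of length $\gg T(\mathbf x_i)$. Hence $\Sigma$ has $o(\log\log T)$ elements of length at most $T$.
\end{proof}

\section{Example: the figure eight knot}\label{exm}

\begin{proof}[Proof of Corollary \ref{eight}]
Let $M'$ be the sister m003 of $M=\textnormal{m004}$. These two are the only cusped manifolds of least volume \cite{CM}. By the J{\o}rgensen--Thurston theory, every hyperbolic $3$-manifold of volume slightly less than $\vol M$ is therefore a filling of $M$ or of $M'$; see the proof of Theorem 3.1 in \cite{HM}.

The cusp shape of $M$ is $2\sqrt{-3}$, and the cubic term of $v(u)$ is nonzero \cite{NZ}. By \eqref{root}, only $\pm1$ preserve $\X$, so $|G_M|\le4$. The isometries of $M$ induce the four maps $(p,q)\mapsto(\pm p,\pm q)$. Hence these maps make up $G_M$, and equivalent slopes on $M$ give isometric fillings.

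In a suitable peripheral basis for $M'$, we have
\[
\vol M(p,q)=\vol M'(p/2-q,\,2q)\qquad\text{whenever }4\mid p
\]
by \cite{HMW}; see \cite[\S5]{HM}. By Theorems \ref{gap} and \ref{mainA}(1), infinitely many of these pairs of slopes are equivalent. So the symmetries from $M$ to $M'$ form a coset of $G_M$. One of them must induce the linear map $(p,q)\mapsto(p/2-q,2q)$, since it does so on two independent vectors.

Thus a slope on $M'$ equivalent to $(p,q)$ has the form $\pm(p/2-q,2q)$ or $\pm(p/2+q,-2q)$. Such a vector is integral and primitive only if $4\mid p$. Finally, discard the slopes $x$ for which $\Theta_M(x)$ is sporadic for $(M,M)$ or for $(M,M')$, and finitely many short slopes. By Theorems \ref{gap} and \ref{mainA}(1), only $o(\log\log T)$ of the discarded slopes have length at most $T$. Every remaining slope with $4\nmid p$ has the required property.
\end{proof}

\begin{thebibliography}{BCFN}

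\bibitem[Ax]{A} J. Ax, \emph{On Schanuel's conjectures}, Ann. of Math. (2) \textbf{93} (1971), 252--268.

\bibitem[BCFN]{BCFN} D. Bl\'azquez-Sanz, G. Casale, J. Freitag, and J. Nagloo, \emph{A differential approach to Ax--Schanuel, I}, arXiv:2102.03384.

\bibitem[BMZ]{BMZ} E. Bombieri, D. Masser, and U. Zannier, \emph{Intersecting a curve with algebraic subgroups of multiplicative groups}, Internat. Math. Res. Notices (1999), no. 20, 1119--1140.

\bibitem[CM]{CM} C. Cao and G. R. Meyerhoff, \emph{The orientable cusped hyperbolic $3$-manifolds of minimum volume}, Invent. Math. \textbf{146} (2001), 451--478.

\bibitem[Cha]{C} A. Champanerkar, \emph{A-polynomial and Bloch invariants of hyperbolic $3$-manifolds}, Ph.D. thesis, Columbia University, 2003.

\bibitem[DS]{DS} J. L. Dupont and C.-H. Sah, \emph{Scissors congruences II}, J. Pure Appl. Algebra \textbf{25} (1982), 159--195.

\bibitem[HM]{HM} C. Hodgson and H. Masai, \emph{On the number of hyperbolic $3$-manifolds of a given volume}, Contemp. Math. \textbf{597} (2013), 295--320.

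\bibitem[HMW]{HMW} C. Hodgson, G. R. Meyerhoff, and J. Weeks, \emph{Surgeries on the Whitehead link yield geometrically similar manifolds}, Topology '90, de Gruyter, Berlin, 1992, 195--206.

\bibitem[Jeo1]{J1} B. Jeon, \emph{Classification of hyperbolic Dehn fillings I}, Proc. Lond. Math. Soc. \textbf{130} (2025), e70017.

\bibitem[Jeo2]{J2} B. Jeon, \emph{On the number of hyperbolic Dehn fillings of a given volume}, Trans. Amer. Math. Soc. \textbf{374} (2021), 3947--3969.

\bibitem[JO]{JO} B. Jeon and S. Oh, \emph{Hyperbolic Dehn filling, volume, and transcendentality}, arXiv:2308.11574.

\bibitem[Neu1]{N1} W. D. Neumann, \emph{Combinatorics of triangulations and the Chern--Simons invariant for hyperbolic $3$-manifolds}, Topology '90, de Gruyter, Berlin, 1992, 243--271.

\bibitem[Neu2]{N2} W. D. Neumann, \emph{Hilbert's 3rd problem and invariants of $3$-manifolds}, Geom. Topol. Monogr. \textbf{1} (1998), 383--411.

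\bibitem[NY]{NY} W. D. Neumann and J. Yang, \emph{Bloch invariants of hyperbolic $3$-manifolds}, Duke Math. J. \textbf{96} (1999), 29--59.

\bibitem[NZ]{NZ} W. D. Neumann and D. Zagier, \emph{Volumes of hyperbolic three-manifolds}, Topology \textbf{24} (1985), 307--332.

\bibitem[Ros]{Ro} M. Rosenlicht, \emph{On Liouville's theory of elementary functions}, Pacific J. Math. \textbf{65} (1976), 485--492.

\bibitem[Run]{Ru} C. Runge, \emph{\"Uber ganzzahlige L\"osungen von Gleichungen zwischen zwei Ver\"anderlichen}, J. Reine Angew. Math. \textbf{100} (1887), 425--435.

\bibitem[Thu]{T} W. P. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1979.

\bibitem[Wil]{W} A. J. Wilkie, \emph{Diophantine properties of sets definable in o-minimal structures}, J. Symbolic Logic \textbf{69} (2004), 851--861.

\end{thebibliography}
\end{document}
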